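\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{The Dielectric Function to All Orders in the Fluctuations of the Momentum Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In cond-mat/9811238, Setlur and Chang used truncated equations of motion to correct the generalised RPA dielectric function $\epsilon_g$ to $\epsilon_g-\Delta/\epsilon_g$, where $\Delta$ measures fluctuations of the momentum distribution. We solve the problem without truncation for three-dimensional lattice fermions with the Coulomb interaction, in the mean-field scaling and at any positive temperature. Near a plasmon well separated from the particle--hole continuum, corrections of all orders are equally large. We prove that they sum to $\epsilon_g-\Delta/(\epsilon_g-2\Delta/(\epsilon_g-3\Delta/\cdots))$, of which the earlier formula is the first convergent. The plasmon line is a Gaussian with an explicit width of order $N^{-1/2}$, whereas the truncated formula predicts a doublet. The proof follows the full $N$-particle dynamics for times of order $N^{1/2}$ plasma periods.
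\end{abstract}

\maketitle

We start from the full Hamiltonian of spinless fermions on the periodic lattice $(\mathbb Z/L)^3$, of volume $V=L^3$:
\begin{equation}
H=H_0+W,\qquad H_0=\sum_k h_kn_k,\qquad W=\frac1{2V}\sum_pv_p\rho_p\rho_{-p}.
\end{equation}
Here $n_k=c_k^\dagger c_k$, $\rho_p=\sum_kc^\dagger_{k+p}c_k$, and
\begin{equation}
h_k=-\sum_{j=1}^3\cos k_j,\qquad v_p=\frac{g}{4L^2\sum_j\sin^2(p_j/2)},\qquad v_0=0 .
\end{equation}
This is the lattice Coulomb interaction, with a neutralising background and no cutoff. The factor $L^{-2}$ keeps the screening length comparable with the box, which is the usual mean-field scaling. Brackets $\la\cdot\ra$ denote the Gibbs state of $H-\mu N$ at inverse temperature $\beta$. The parameters $g,\beta>0$ and $\mu$ are fixed, and $L\to\infty$. Constants $C$ do not depend on $L$.

Momenta lie in $(-\pi,\pi]^3$. We write $P=Lp$, $\lambda=V^{-1/2}$ and $\av a=V^{-1}\sum_ka(k)$. Since $v_p\le C|P|^{-2}$, we have $\sum v_p\le CL$ and $\sum v_p^2\le C$.

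Probe the system at frequency $z/L$ and wavevector $q=Q/L$, with $Q\in2\pi\mathbb Z^3\setminus\{0\}$ fixed. Put $\Phi=\lambda\rho_q$ and $\cL X=L[H,X]$. Kubo's formula for the exact dielectric function $\epsilon=U_{ext}/U_{eff}$ is
\begin{equation}\label{kubo}
\frac1{\epsilon(z)}=1+v_q\,\chi\big((z-\cL)^{-1}\Phi\big),\qquad \chi(X)=L\la[\Phi^\dagger,X]\ra .
\end{equation}
With $e_p(k)=L(h_{k+p}-h_k)$, define
\begin{equation}
\hat\epsilon(z)=1-\frac{v_q}V\sum_k\frac{L(n_k-n_{k+q})}{z-e_q(k)},\qquad
\epsilon_g=\la\hat\epsilon\ra,\qquad \Delta=\la\hat\epsilon^{\,2}\ra-\la\hat\epsilon\ra^2 .
\end{equation}
The formula of Setlur and Chang \cite{SC} is $\epsilon\approx\epsilon_g-\Delta/\epsilon_g$. We shall derive its exact replacement, which is the Theorem at the end.

The physical mechanism, dephasing of a collective mode by fluctuating occupation numbers, was proposed for trapped condensates in Ref.~\cite{KC}; see also Ref.~\cite{KCS}. Rigorous work has treated bosonised dynamics near the Fermi sea \cite{BNPSS} and approximate plasmon eigenstates of an effective Hamiltonian \cite{CHN}. For classical particles near equilibrium, it has given linearised mean-field dynamics with singular forces \cite{DJ}, and the collisional correction for smooth forces on times $N^r$ with $r$ small \cite{DSR}. To our knowledge, no earlier work proves a plasmon line shape from the many-body dynamics.

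We measure errors in the ideal gas. Let $K_0=\beta(H_0-\mu N)$ and $Z_0=\Tr e^{-K_0}$, and let $\la\cdot\ra_0$ be the corresponding state. Its occupations $f_k$ stay away from $0$ and $1$. Colons denote Wick ordering in this state, and $\|X\|^2=\la X^\dagger X\ra_0$. A \emph{polynomial} will mean a polynomial in $c,c^\dagger$ of degree bounded independently of $L$.

Wick monomials are orthogonal, so $\|X\|$ is equivalent to the Hilbert--Schmidt norm of the antisymmetrised Wick kernels of a polynomial $X$. The Hilbert--Schmidt norm of a contraction of two kernels is at most the product of their norms. Hence, for polynomials,
\begin{equation}\label{alg}
\|X^\dagger\|\le C\|X\|,\qquad \|XY\|\le C\|X\|\,\|Y\| .
\end{equation}
For polynomials, $O(\cdot)$ and $o(\cdot)$ refer to this norm. Define
\[
\Phi_p(a)=\lambda\sum_ka(k):\!c^\dagger_{k+p}c_k\!:,\qquad
\Psi_\kappa(y)=\frac1V\sum_{p,k,k'}y_p(k,k'):\!c^\dagger_{k+p}c_k\,c^\dagger_{k'+\kappa-p}c_{k'}\!:,
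\]
where $\kappa$ is $q$ or $0$. Then $\|\Psi_\kappa(y)\|\le C\|y\|$, with $\|y\|^2=\sum_p\av|y_p|^2$ and the average taken over both variables. Wick's theorem gives
\begin{equation}
W=\la W\ra_0+\sum_k\Sigma_k:\!n_k\!:+\,W_4,\qquad W_4=\tfrac12\sum_pv_p:\!\Phi_p(1)\Phi_{-p}(1)\!: .
\end{equation}
The function $\Sigma_k=V^{-1}\sum_pv_p(\frac12-f_{k+p})$ and its gradient are $O(L^{-2})$.

We can now write the equation of motion. Put
\[
D_pa(k)=L\big(a(k)-a(k-p)\big),\qquad d_p(k)=L(f_k-f_{k+p}),\qquad \ell_pa=e_pa+v_p\av(d_pa).
\]
For $a$ with uniformly bounded derivatives,
\begin{equation}\label{eom}
\cL\Phi_\kappa(a)=\Phi_\kappa(\ell_\kappa a)+\lambda\Psi_\kappa(r[a])+O(L^{-2}),\qquad r_p[a]=v_p\,1\otimes D_pa .
\end{equation}
Indeed, the single contractions with $W_4$ give the term $\lambda\Psi_\kappa$, and the direct double contraction gives the second term of $\ell_\kappa$. What remains is a field $\Phi_\kappa$ with the exchange symbol
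\[
L(\Sigma_{k+\kappa}-\Sigma_k)a(k)-V^{-1}\sum_pv_p\,d_\kappa(k+p)\,a(k+p)=O(L^{-2}).
\]
This symbol vanishes for $\kappa=0$, as does $\ell_0$. Because $|r_p[a]|\le C/|P|$, the term $\lambda\Psi_\kappa(r[a])$ is $O(\lambda L^{1/2})=O(1/L)$.

Capital subscripts will denote limits $L\to\infty$ at fixed $P\ne0$. With $u=\beta f(1-f)$ and $\int$ the normalised integral over the Brillouin zone,
\[
v_p\to w_P=\frac g{|P|^2},\qquad e_p\to e_P=\sum_jP_j\sin k_j,\qquad \ell_Pa=e_Pa+w_P\int ue_Pa .
\]
On $L^2(u\,dk)$ we have $\ell_P=(1+w_P|1\ra\la1|)e_P$. Thus $\ell_P$ is bounded and self-adjoint for the equivalent scalar product $(a,a')_P=\la a,(1+w_P|1\ra\la1|)^{-1}a'\ra$.

The level sets of $e_P$ are null, so an eigenfunction with eigenvalue $\nu$ is a multiple of $1/(\nu-e_P)$. This is not square integrable if $|\nu|\le|P|_1=\sum_j|P_j|$, because $\nu-e_P$ then vanishes either on a surface or at least quadratically at a point. The eigenvalues are therefore simple, and are the zeros with $|\nu|>|P|_1$ of the RPA function
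\begin{equation}
\epsilon_P(\nu)=1-w_P\int\frac{ue_P}{\nu-e_P}=1-w_P\int\frac{ue_P^2}{\nu^2-e_P^2}.
\end{equation}
By cubic symmetry,
\[
w_P\int ue_P^2=g\int u\sin^2k_1=:\omega_{pl}^2
\]
is independent of $P$. So there is at most one pair of eigenvalues $\pm\omega_P$. It exists if $\omega_{pl}>|P|_1$, and whenever it exists,
\begin{equation}\label{wp}
\max(\omega_{pl},|P|_1)\le\omega_P\le(\omega_{pl}^2+|P|_1^2)^{1/2}.
\end{equation}

We assume throughout that
\begin{equation}\label{hyp}
\omega_{pl}\ge2|Q|_1 .
\end{equation}
For any $\beta,\mu,Q$ this holds once $g$ is large enough. Write $\omega=\omega_Q$. There are then no three-plasmon resonances:
\begin{equation}\label{nr}
\omega\ne\pm\omega_P\pm\omega_{Q-P}\qquad(P\ne0,Q).
\end{equation}
To see this, note from (\ref{wp}) that the sum of the two frequencies is at least $2\omega_{pl}>\omega$. Their difference is at most $|Q|_1+(\sqrt2-1)\omega_{pl}<\omega_{pl}\le\omega$.

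Finally, put $b_Q=1/(\omega-e_Q)$ and $\alpha=1/\epsilon_Q'(\omega)$. From $\omega(b_Q,a)_Q=\int ue_Qb_Qa$, applied to $a=1$ and $a=b_Q$, we obtain
\begin{equation}\label{orth}
(b_Q,1-\alpha b_Q)_Q=0 .
\end{equation}

To use (\ref{eom}) we must transfer estimates from the ideal gas to the interacting one. Let $U=\beta(W-\la W\ra_0)$ and $K_s=K_0+sU$. The next lemma is a quantum counterpart of R\'enyi bounds known for classical Coulomb gases \cite{WZ}.

\medskip\noindent\textbf{Lemma 1.} \emph{For $0\le s\le1$, large $L$ and every operator $X$, we have $|\Tr Xe^{-K_s}|\le CZ_0\|X\|$ and $\Tr e^{-K_s}\ge Z_0$.}

\medskip\noindent\emph{Proof.} The second claim is the Peierls--Bogoliubov inequality. For the first, put $T(\tau)=e^{\tau K_0/2}e^{-\tau K_s}$ and let $\|\cdot\|_r$ denote Schatten norms. By Cauchy--Schwarz it suffices to show $\|T(1)\|_2^2\le CZ_0$.

We have $T'=-G(\tau)T$, where the Hermitian part of $G$ is
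\[
\tfrac12K_0+s(U+R_\tau),\qquad R_\tau=\big(\cosh(\tfrac\tau2\operatorname{ad}K_0)-1\big)U .
\]
Write $T(1)$ as a limit of products of $n$ factors $e^{-G(j/n)/n}$. Apply H\"older's inequality, then $\|e^A\|_{2n}\le\|e^{(A+A^\dagger)/2}\|_{2n}$ \cite{Bh}, and then the convexity of $\log\Tr\exp$. This gives
\begin{equation}\label{two}
\|T(1)\|_2^2\le\sup_{0\le\tau\le1}\big(\Tr e^{-K_0-4sU}\big)^{1/2}\big(\Tr e^{-K_0-4sR_\tau}\big)^{1/2}.
\end{equation}

\emph{The first trace.} By the Golden--Thompson inequality it is enough to bound $\la e^{-tU}\ra_0$ for $0\le t\le4$. Let $\phi_x$ be the centred real Gaussian field whose Fourier modes $\hat\phi_p$ have variance $t\beta v_p$. Regarding $f$ and $\phi$ as one-particle operators,
\[
\la e^{-t\beta W}\ra_0=\E\,\la e^{i\sum\phi_xn_x}\ra_0=\E\det\big(1+f(e^{i\phi}-1)\big).
\]
For $|\zeta|\,\|\phi\|_\infty\le1/4$, the function $\log\det(1+f(e^{\zeta\phi}-1))-\zeta\operatorname{tr}f\phi$ is analytic and bounded by $C|\zeta|^2\sum\phi_x^2$. Its Taylor coefficients are real, so odd orders do not affect the modulus of the determinant at $\zeta=i$. On the event $\|\phi\|_\infty^2\le A/L$, Cauchy's estimate therefore gives
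\[
|\det|\le\exp\Big(-\tfrac12\sum_p(S_p-CA/L)|\hat\phi_p|^2\Big),\qquad S_p=\av\big(f_k(1-f_{k+p})\big)\ge1/C .
\]
The expectation of the right side is
\[
\prod_p\big(1+t\beta v_p(S_p-CA/L)\big)^{-1/2}\le C_A\,e^{-t\beta\la W\ra_0}.
\]
Here we used $\frac12\sum v_pS_p=\la W\ra_0$, $\sum v_p\le CL$ and $\sum v_p^2\le C$. On the complementary event we use $|\det|\le1$. Since $\E\phi_x^2\le CL^{-2}$, that event has probability at most $2Ve^{-AL/C}$. For a large fixed $A$ this is below $e^{-t\beta\la W\ra_0}$, because $\la W\ra_0\le CL$.

\emph{The second trace.} We have $\la R_\tau\ra_0=0$ and
\[
R_\tau=\frac\beta{2V}\sum_{k,k',p}v_p\big(\cosh(\tau\beta\Omega/2)-1\big)c^\dagger_{k+p}c^\dagger_{k'-p}c_{k'}c_k,\qquad \Omega=h_{k+p}-h_k+h_{k'-p}-h_{k'} .
\]
The Wiener norm of a function of $(k,k',p)$, that is, the $\ell^1$ norm of its Fourier coefficients, is submultiplicative. Also $\Omega=\sum_j(e^{ip_j}-1)\vartheta_j$ with fixed trigonometric polynomials $\vartheta_j$. So the symbol of $R_\tau$ is a sum of the functions $v_p(e^{ip_i}-1)(e^{ip_j}-1)$ times functions of bounded Wiener norm. Each of the former is $L^{-2}$ times a multiplier of order zero. On the momentum grid, a smooth dyadic decomposition splits that multiplier into $O(\log L)$ pieces of bounded Wiener norm. The symbol thus has Wiener norm at most $\delta=CL^{-2}\log L$.

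In position space this means that the monomials of $R=-4sR_\tau$ containing any given site have total coefficient $O(\delta)$. The operators $O_x=[R,c_x]$ are odd, and odd monomials on disjoint sites anticommute. Hence $\sum_y\|\{O_x,O_y^\dagger\}\|_{op}\le C\delta^2$. Using $\|A\|_{op}^2\le\|\{A,A^\dagger\}\|_{op}$ for $A=\lambda\sum_xe^{-ikx}O_x$, we get
\[
\|[R,c_k]\|_{op}\le C\delta\qquad\text{for every momentum }k.
\]

We finish by adapting the concentration argument of Ref.~\cite{DMTL}. Order the $V$ momenta and make a Jordan--Wigner transformation, so that the ideal state is a product $\varrho^0=\bigotimes\pi_j$. Let $R_j$ be the partial expectation of $R$ over the modes after $j$. It is even, and its commutators with the two Majorana operators of mode $j$ have norm $O(\delta)$. Averaging over conjugation by these operators and their product shows that $R_j$ is within $O(\delta)$ of an operator on the first $j-1$ modes. So $\|R_j-R_{j-1}\|_{op}\le C\delta$.

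For any state $\varrho$, with marginals $\varrho_j$ on the first $j$ modes, Pinsker's inequality and the chain rule for relative entropy give
\[
\Tr\varrho R=\sum_j\Tr(\varrho_j-\varrho_{j-1}\otimes\pi_j)(R_j-R_{j-1})
\le C\delta\sum_jS(\varrho_j|\varrho_{j-1}\otimes\pi_j)^{1/2}\le C\delta\sqrt{V\,S(\varrho|\varrho^0)} .
\]
The Gibbs variational principle now yields $\Tr e^{-K_0+R}\le Z_0e^{CV\delta^2}$, and $V\delta^2\to0$. Both traces in (\ref{two}) are therefore at most $CZ_0$. \hfill$\square$

\medskip
Define $\|X\|_\beta^2=\la X^\dagger X+XX^\dagger\ra$. Since the Gibbs state is stationary, $\cL$ is self-adjoint for this norm. By Lemma 1 and (\ref{alg}), polynomials satisfy $\|X\|_\beta\le C\|X\|$.

The Gibbs weights of two eigenstates with equal $N$ obey $|\Gamma_n-\Gamma_m|\le\beta|E_n-E_m|(\Gamma_n+\Gamma_m)$. Inserting this in $\chi(X)=L\sum(\Gamma_n-\Gamma_m)\overline{\Phi_{mn}}X_{mn}$ gives, for every operator $X$,
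\begin{equation}\label{chi}
|\chi(X)|\le\beta\|\cL\Phi\|_\beta\|X\|_\beta\le C\|X\|_\beta .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Take finitely many fields $\Phi_p(a)$, with $P$ fixed and symbols converging uniformly to smooth functions. Their joint moments in the Gibbs state converge to those of commuting centred Gaussian variables $\varphi_P(a)$. The variables with $P=0$ are independent of the others, and $\E\varphi_0(a)\varphi_0(a')=\int f(1-f)aa'$.}

\medskip\noindent\emph{Proof.} In the ideal gas a Wick loop through $n$ fields is $O(V^{1-n/2})$, so the statement holds there, with covariance $\int f(1-f)aa'$ between $P$ and $-P$. In this proof $\E$ refers to that limit.

Truncating $W_4$ to $|P|\le M$ costs $O(M^{-1/2})$, and the $\Sigma$ term of $W$ is $O(L^{-1/2})$. By (\ref{alg}), the convergence extends to products $X$ of fields and factors of $U$, with $U$ replaced in the limit by
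\[
U_\infty=\frac\beta2\sum_{P\ne0}w_P\big(|\varphi_P(1)|^2-\E|\varphi_P(1)|^2\big).
\]
This is a sum of independent centred exponential variables with positive, square-summable coefficients. Hence $\|U_\infty\|_{L^n}\le Cn$, and $\E e^{-tU_\infty}<\infty$ for all $t\ge0$.

Put $I_s(X)=\Tr(Xe^{-K_s})/Z_0$. In an eigenbasis of $K_s$ with eigenvalues $x_n$, both $-Z_0\partial_sI_s(X)$ and $Z_0I_s(XU)$ are weighted sums of $X_{nm}U_{mn}$. The weights differ by at most $|x_n-x_m|(e^{-x_n}+e^{-x_m})$. Cauchy--Schwarz, Lemma 1 and (\ref{alg}) give
\[
|\partial_sI_s(X)+I_s(XU)|\le C\|X\|\,\|[K_0,U]\|\le CL^{-1/2}\|X\|,
\]
since the kernel of $[K_0,U]$ is $O(v_p|p|/V)$. Iterating,
\[
\limsup_{L\to\infty}\Big|I_{s+t}(X)-\sum_{j<n}\frac{(-t)^j}{j!}I_s(XU^j)\Big|\le C\frac{t^n}{n!}\lim_{L\to\infty}\|XU^n\|\le C_X(C't)^n,
\]
with $C'$ independent of $X$ and $n$. The function $\E Xe^{-sU_\infty}$ has the same Taylor expansion, with the same kind of remainder. Finitely many steps of size $t<1/C'$ therefore give $I_1(X)\to\E Xe^{-U_\infty}$. The weight $e^{-U_\infty}$ is the exponential of a quadratic form in the variables with $P\neq0$, which proves the lemma. \hfill$\square$

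\medskip
As a first calculation, keep $z$ fixed in the upper half-plane. Let $\epsilon_L(z)=1-v_q\av(d_q/(z-e_q))$. Shifting $k$ by $q/2$ shows that $\epsilon_L=\epsilon_Q+O(L^{-2})$, locally uniformly off the interval $[-|Q|_1,|Q|_1]$. Also $\epsilon_Q(z)\ne0$, since $\ell_Q$ is self-adjoint.

The symbol $a=1/(\epsilon_L(z)(z-e_q))$ solves $(z-\ell_q)a=1$. By (\ref{eom}), $(z-\cL)^{-1}\Phi$ is within $O(1/L)$ of $\Phi_q(a)$ in the norm $\|\cdot\|_\beta$. We also have the exact identities
\begin{equation}\label{ids}
L[\Phi^\dagger,\Phi_q(a)]=\av(d_qa)+\lambda\Phi_0(D_qa),\qquad
\hat\epsilon(z)=\epsilon_L(z)-\lambda v_q\Phi_0\Big(D_q\frac1{z-e_q}\Big).
\end{equation}
With (\ref{kubo}) and (\ref{chi}), they give
\begin{equation}\label{first}
\epsilon(z)=\epsilon_g(z)+O(1/L),\qquad\Delta(z)=O(1/V).
\end{equation}
So the fluctuations are negligible at fixed $z$. They become important where $\epsilon_g^2$ is as small as $\Delta$, which happens within a distance $\lambda$ of $\omega$.

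In that window we need the equation of motion to accuracy $o(\lambda)$. The term $\lambda\Psi_\kappa$ in (\ref{eom}) is larger than this, so we go to the next equation of the hierarchy. Write $(\ell^{(2)}y)_p=(\ell_p\otimes1+1\otimes\ell_{\kappa-p})y_p$.

\medskip\noindent\textbf{Lemma 3.} \emph{Up to a multiple of the identity, which vanishes for $\kappa=q$,}
\[
\cL\Psi_\kappa(y)=\Psi_\kappa(\ell^{(2)}y)+O\Big(L^{-1/2}\|y\|+L^{-5/2}\sum_p\|y_p\|_\infty\Big).
\]

\noindent\emph{Proof.} The commutator with $H_0$ gives the multiplicative part of $\ell^{(2)}$, and $\Sigma$ contributes $O(\|y\|/L)$. We sort $L[W_4,\Psi_\kappa(y)]$ by the number of contractions.

\emph{One or three contractions.} Regard the kernel of $W_4$ as a matrix from one leg to the other three. By momentum conservation its columns have disjoint supports, and each has norm $O(\lambda(\sum v_p^2)^{1/2})$. These terms are $O(L\lambda\|y\|)=O(L^{-1/2}\|y\|)$.

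\emph{Two contractions, on different densities of $W_4$.} As a matrix from these two legs to the other two, the kernel has row and column sums $O(V^{-1}\sum v_p)=O(L^{-2})$. By Schur's test these terms are $O(\|y\|/L)$.

\emph{Two contractions, on the same density of $W_4$.} The commutator supplies the weight $f_k(1-f_{k+p'})-f_{k+p'}(1-f_k)=d_{p'}(k)/L$, where $p'$ is the momentum of the surviving density. If the contracted legs of $\Psi_\kappa$ are its first pair or its second pair, we obtain exactly the rank-one parts of $\ell^{(2)}$. Otherwise one leg comes from each pair, and the loop sum runs once over every $p$. We then obtain $\Psi_\kappa(y')$ with
\[
|y'_{p'}|\le Cv_{p'}\|d_{p'}\|_\infty V^{-1}\sum_p\|y_p\|_\infty\le C|P'|^{-1}V^{-1}\sum_p\|y_p\|_\infty .
\]
Since $\sum|P'|^{-2}\le CL$, this is the second error term.

\emph{Four contractions.} These give a constant, which is zero for $\kappa\ne0$ by momentum conservation. \hfill$\square$

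\medskip
The Coulomb tail makes $\|r[a]\|$ as large as $L^{1/2}$. The next estimate shows that very little of it is resonant.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $\nu$ be real, $x_p=e_p(k)+e_{\kappa-p}(k')-\nu$ and $\eta_p=|P|^{-1/7}$. For $M\ge2|Q|$, uniformly in $L$,}
\[
\sum_{|P|>M}|P|^{-2}\av\frac{\eta_p^2}{x_p^2+\eta_p^2}\le CM^{-1/7}.
\]

\noindent\emph{Proof.} The average $G_p(t)=\av e^{ite_p}$ factorises over the coordinates. Its $j$th factor is the Bessel sum
\[
\sum_{n\in L\mathbb Z}J_n(\tau_j)e^{inp_j/2},\qquad\tau_j=2tL\sin(p_j/2).
\]
At most $1+8|t|$ terms have $|n|\le2|\tau_j|$, and each is at most $C(1+|\tau_j|)^{-1/3}$ \cite{La}. The other terms obey $|J_n(\tau_j)|\le(|\tau_j|/2)^{|n|}/|n|!\le(e/4)^{|n|}$. Since $|\tau_j|\ge2|tP_j|/\pi$,
\[
|G_p(t)|\le C(1+|t|)^3\prod_j(1+|tP_j|)^{-1/3}.
\]
Summing over each coordinate, for $R\ge1$,
\[
\sum_{|P|\le3R}|G_p(t)|^2\le\begin{cases}CR^3(1+|t|R)^{-2},&|t|\le1,\\ CR\,t^6,&|t|\ge1.\end{cases}
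\]
Now use $\eta^2/(x^2+\eta^2)=\frac\eta2\int e^{-\eta|t|+itx}dt$ and $2|G_pG_{\kappa-p}|\le|G_p|^2+|G_{\kappa-p}|^2$. In the shell $R<|P|\le2R$, every $\eta_p$ is comparable with $\eta=R^{-1/7}$. The shell therefore contributes at most $CR^{-2}(\eta R^2+\eta^{-6}R)\le CR^{-1/7}$. Summing over dyadic shells proves the claim. \hfill$\square$

\medskip
We can now isolate the fluctuations that matter. Put
\begin{equation}
b_q=\frac1{\omega-e_q},\qquad B=\Phi_q(b_q),\qquad\theta_q=\alpha v_qD_qb_q,\qquad\Xi=\Phi_0(\theta_q).
\end{equation}
The operator $B$ is the plasmon amplitude. The operator $\lambda\Xi$ is linear in the $n_k-f_k$, and is the first-order shift of the zero of $\hat\epsilon$. By Lemma 2, $\Xi$ tends to a centred Gaussian $\xi$ with variance $\sigma^2=\int f(1-f)\theta_Q^2$, where $\theta_Q=\alpha w_Q\,Q\cdot\nabla b_Q$. We remove everything else by one step of the normal-form method.

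\medskip\noindent\textbf{Lemma 5.} \emph{There are polynomials $\tilde B=B+o(1)$ and $\tilde\Xi=\Xi+o(1)$, of degree at most four, such that}
\[
\cL\tilde B=\omega\tilde B+\lambda\Xi B+o(\lambda),\qquad\cL\tilde\Xi=o(\lambda).
\]

\noindent\emph{Proof.} We have $(\ell_q-\omega)b_q=-\epsilon_L(\omega)=O(L^{-2})=o(\lambda)$, and $:\!B\,\Xi\!:\;=\Xi B+O(\lambda)$. So (\ref{eom}) reads
\[
(\cL-\omega)B=\lambda\Xi B+\lambda\Psi_q(r)+o(\lambda),\qquad\cL\Xi=\lambda\Psi_0(r').
\]
Here $r$ is $r[b_q]$ with $b_q\otimes\theta_q$ subtracted from its $p=q$ component. For $r'$ we may take the symmetrised kernel $\frac12v_p(1\otimes D_p\theta_q+D_{-p}\theta_q\otimes1)$, because the two pairs in $\Psi_0$ can be interchanged. Both kernels vanish at $p=0$ and are bounded by $C/|P|$.

Fix $\delta>0$. For $(\kappa,\nu)=(q,\omega)$ we construct $y$ such that
\begin{equation}\label{coh}
\limsup_{L\to\infty}\|(\ell^{(2)}-\nu)y-r\|\le\delta,\qquad\|y\|\le C_\delta L^{1/7},\qquad\sum_p\|y_p\|_\infty\le C_\delta L^{15/7}.
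\end{equation}
The same construction, with $(\kappa,\nu)=(0,0)$ and $r'$ in place of $r$, gives a kernel $y'$.

For $|P|>M$ take $y_p=r_p/(x_p-i\eta_p)$, so that $|y_p|\le C|P|^{-6/7}$. The residual is $i\eta_py_p$ plus the rank-one parts of $\ell^{(2)}$ applied to $y_p$. By Lemma 4 the former has total squared norm $O(M^{-1/7})$. The rank-one parts have operator norm $O(1/|P|)$, so the latter has total squared norm at most $C\sum_{|P|>M}|P|^{-26/7}=O(M^{-5/7})$. Choose $M$ so that these contribute at most $\delta/2$. The two size bounds in (\ref{coh}) follow from Lemma 4 with $\eta_p\ge L^{-1/7}/C$, and from the bound on $|y_p|$.

For each of the finitely many $P$ with $0<|P|\le M$, pass to the limit $L\to\infty$. The limit of $\ell^{(2)}-\nu$ is bounded and self-adjoint. Its null space is spanned by products of eigenfunctions whose eigenvalues add up to $\nu$, since atoms of a convolution of measures come only from atoms of the factors. In each case the limiting source is orthogonal to this null space:
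\begin{itemize}
\item For $\kappa=q$ and $P\ne Q$, the null space is trivial by (\ref{nr}).
\item For $\kappa=q$ and $P=Q$, it is $b_Q\otimes L^2$. The source $w_Q(1-\alpha b_Q)\otimes Q\cdot\nabla b_Q$ is orthogonal to it by (\ref{orth}).
\item For $\kappa=0$, we have $\ell_{-P}=-\ell_P$ and the eigenvalues are simple. So the null space is spanned by symmetric tensors $a\otimes a$. The source $\frac12w_P(1\otimes P\cdot\nabla\theta_Q-P\cdot\nabla\theta_Q\otimes1)$ is antisymmetric.
\end{itemize}
The source thus lies in the closure of the range, and a smooth $y_p$ independent of $L$ makes the limiting residual as small as we wish. Riemann sums converge, so (\ref{coh}) follows.

Set $\tilde B=B-\lambda\Psi_q(y)$ and $\tilde\Xi=\Xi-\lambda\Psi_0(y')$. By (\ref{coh}), the error in Lemma 3 is $O(L^{-5/14})$. Both asserted equations therefore hold with error $\lambda(O(\delta)+o(1))$, apart from a possible constant in $\cL\tilde\Xi$. That constant obeys the same bound, by Lemma 1 and the identity $\la\cL\tilde\Xi\ra=0$. Letting $\delta\to0$ slowly as $L\to\infty$ completes the proof. \hfill$\square$

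\medskip
The whole hierarchy can now be solved. Put $\cM=(\cL-\omega)/\lambda$ and $\psi_n=\tilde\Xi^n\tilde B$. Since $\cL$ is a derivation, Lemma 5 and (\ref{alg}) give, for every fixed $n$,
\begin{equation}\label{hier}
\cM\psi_n=\psi_{n+1}+o(1),\qquad\psi_n=\Xi^nB+o(1).
\end{equation}
The group $e^{i\tau\cM}$ preserves $\|\cdot\|_\beta$, so it does not amplify these errors. Iterating Duhamel's formula and using Lemma 2,
\[
\limsup_{L\to\infty}\ \sup_{|\tau|\le T}\Big\|e^{i\tau\cM}B-\sum_{j<n}\frac{(i\tau)^j}{j!}\Xi^jB\Big\|_\beta
\le\frac{T^n}{n!}\lim_{L\to\infty}\|\Xi^nB\|_\beta= C\,\frac{(T\sigma)^n\sqrt{(2n-1)!!}}{n!}.
\]
The right side tends to zero as $n\to\infty$, for every $T$.

By (\ref{ids}), $L[\Phi^\dagger,B]=1/w_Q+o(1)$. Also $L[\Phi^\dagger,\Xi]=\lambda\Phi_{-q}(D_q\theta_q)=o(1)$. Hence $\chi(\Xi^jB)\to\E\xi^j/w_Q$. Together with (\ref{chi}), this proves that, locally uniformly in $\tau$,
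\begin{equation}\label{time}
\chi(e^{i\tau\cM}B)\to w_Q^{-1}\,\E e^{i\tau\xi}.
\end{equation}

Now let $z=\omega+\lambda\zeta$, with $\zeta$ in a compact subset of the upper half-plane. Then
\[
\lambda(z-\cL)^{-1}=-i\int_0^\infty e^{i\tau\zeta}e^{-i\tau\cM}d\tau .
\]
By (\ref{time}), (\ref{chi}) and dominated convergence, $\lambda\chi((z-\cL)^{-1}B)\to w_Q^{-1}\E(\zeta-\xi)^{-1}$.

It remains to treat $\Phi-\alpha B=\Phi_q(1-\alpha b_q)$. By (\ref{orth}), $1-\alpha b_Q$ lies in the closure of the range of $\ell_Q-\omega$. So for each $\delta>0$, (\ref{eom}) provides a smooth $a$ with
\[
\Phi-\alpha B=(\cL-\omega)\Phi_q(a)+O(\delta)+o(1).
\]
The operator $\lambda(z-\cL)^{-1}$ is bounded, and its product with $\cL-\omega$ has norm $O(\lambda)$. This part therefore contributes nothing in the limit, and (\ref{kubo}) becomes
\begin{equation}\label{main}
\frac{\lambda}{\epsilon(\omega+\lambda\zeta)}\to\alpha\,\E\frac1{\zeta-\xi}.
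\end{equation}

Finally, (\ref{ids}) gives $\hat\epsilon(\omega+\lambda\zeta)=(\lambda/\alpha)(\zeta-\Xi)+o(\lambda)$. By Lemma 2, $\epsilon_g/\lambda\to\zeta/\alpha$ and $\Delta/\lambda^2\to\sigma^2/\alpha^2$. The reciprocal of $\E(\zeta-\xi)^{-1}$ is the classical continued fraction $\zeta-\sigma^2/(\zeta-2\sigma^2/(\zeta-\cdots))$, which converges locally uniformly for $\sigma^2/\zeta^2\notin[0,\infty)$ \cite{Wall}. Collecting (\ref{first}), (\ref{time}) and (\ref{main}), we have proved the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $g,\beta>0$, $\mu\in\mathbb R$ and $Q\in2\pi\mathbb Z^3\setminus\{0\}$ satisfy (\ref{hyp}), and let $L\to\infty$. At fixed $z$ in the upper half-plane, $\epsilon=\epsilon_g+O(1/L)$. At $z=\omega+\zeta/\sqrt V$, locally uniformly for $\operatorname{Im}\zeta>0$, the exact dielectric function is}
\begin{equation}\label{cf}
\epsilon=\big(1+o(1)\big)\left(\epsilon_g-\cfrac{\Delta}{\epsilon_g-\cfrac{2\Delta}{\epsilon_g-\cfrac{3\Delta}{\epsilon_g-\cdots}}}\right).
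\end{equation}
\emph{Equivalently,}
\begin{equation}
\frac{1}{\sqrt V\,\epsilon(\omega+\zeta/\sqrt V)}\to\frac1{\epsilon_Q'(\omega)}\int_{-\infty}^\infty\frac{e^{-x^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\,\frac{dx}{\zeta-x}.
\end{equation}
\emph{For every fixed $T$, uniformly for $|t|\le T\sqrt V$, the response of the plasmon amplitude is}
\begin{equation}
L\la[\Phi^\dagger,e^{it\cL}B]\ra=w_Q^{-1}\,e^{i\omega t-\sigma^2t^2/2V}+o(1).
\end{equation}
\emph{Here $\omega$ is the zero of $\epsilon_Q$ above $|Q|_1$, $w_Q=g/|Q|^2$, and}
\begin{equation}
\sigma^2=\frac{w_Q^2}{\epsilon_Q'(\omega)^2}\int\frac{d^3k}{(2\pi)^3}\,f_k(1-f_k)\,\frac{\big(\sum_jQ_j^2\cos k_j\big)^2}{\big(\omega-\sum_jQ_j\sin k_j\big)^4}>0 .
\end{equation}

\medskip
Dropping $2\Delta$ from (\ref{cf}) returns the formula of Ref.~\cite{SC}. This replaces the Gaussian by two equal peaks at $\omega\pm\sigma/\sqrt V$. It has the correct variance, but it predicts no absorption at $\omega$, where the true absorption is largest. Every finite truncation is rational in $\zeta$ in the limit, so none is correct to leading order.

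The width does not disappear when the total particle number and energy are restricted \cite{ens}. The theorem concerns the lattice gas in the mean-field scaling, and gives no rate of convergence in (\ref{cf}). We make no claim for a charge held fixed as $L\to\infty$, where collisions are expected to dominate the width.

\begin{thebibliography}{30}
\bibitem{SC} G. S. Setlur and Y.-C. Chang, cond-mat/9811238. In their notation $\Delta=(v_q/V)^2P_2$. They write $P_2$ with $q$ reversed, which makes no difference in an inversion-symmetric state.

\bibitem{KC} A. B. Kuklov and N. Chencinski, \emph{Thermal dephasing and the echo effect in a confined Bose--Einstein condensate}, cond-mat/9712287.

\bibitem{KCS} H. Kurkjian, Y. Castin and A. Sinatra, \emph{Thermal blurring of a coherent Fermi gas}, arXiv:1502.05644. There, fluctuations of energy and particle number produce a Gaussian loss of phase coherence on times of order $N^{1/2}$.

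\bibitem{BNPSS} N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, \emph{Bosonization of fermionic many-body dynamics}, arXiv:2103.08224.

\bibitem{CHN} M. R. Christiansen, C. Hainzl and P. T. Nam, \emph{On the effective quasi-bosonic Hamiltonian of the electron gas: collective excitations and plasmon modes}, arXiv:2206.13073.

\bibitem{DJ} M. Duerinckx and P.-E. Jabin, \emph{Singular mean-field limits for fluctuations around equilibrium}, arXiv:2605.28979.

\bibitem{DSR} M. Duerinckx and L. Saint-Raymond, \emph{Lenard--Balescu correction to mean-field theory}, arXiv:1911.10151. That work also uses the invariance of the Gibbs state to obtain estimates uniform in time.

\bibitem{WZ} Z. Wang and X. Zhao, \emph{Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures}, arXiv:2609.00867.

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Sec.~IX.3. The inequality holds for every matrix and every unitarily invariant norm.

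\bibitem{DMTL} G. De Palma, M. Marvian, D. Trevisan and S. Lloyd, \emph{The quantum Wasserstein distance of order 1}, arXiv:2009.04469, Theorems 2 and 3. The method goes back to K. Marton.

\bibitem{La} L. J. Landau, J. London Math. Soc. \textbf{61}, 197 (2000): $|J_n(x)|\le|x|^{-1/3}$ for all integers $n$ and real $x\ne0$. Also $|J_n(x)|\le1$.

\bibitem{Wall} H. S. Wall, \emph{Analytic Theory of Continued Fractions} (Van Nostrand, 1948). This is Laplace's continued fraction for the error function.

\bibitem{ens} Multiply the Gibbs state by $F(\hat N,\hat H)$ and normalise, where $\hat N=\lambda(N-\la N\ra_0)$, $\hat H=\lambda(H-\la H\ra_0)$, and $F\ge0$ is a fixed, bounded, nonzero Lipschitz function. The new weights of two eigenstates with equal $N$ differ by at most $C|E_n-E_m|(\Gamma_n+\Gamma_m)$, so (\ref{chi}) persists, with the same norm $\|\cdot\|_\beta$.

We have $\hat N=\Phi_0(1)$ and $\hat H=\Phi_0(h)+o(1)$, and these operators commute. Approximating $F$ by polynomials in the Gaussian $L^2$ norm, Lemma 2 shows that (\ref{time}) and (\ref{main}) hold with $\E$ reweighted by $F(\varphi_0(1),\varphi_0(h))$.

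The part of $\theta_Q$ that is odd in $k$ is nonzero, while $1$, $h$ and $f$ are even. It therefore contributes to $\xi$ an independent Gaussian summand whose positive variance does not depend on $F$, however narrow the window $F$ is.
\end{thebibliography}
\end{document}
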